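# Products of Gödel-Löb logic are Π¹₂-complete: traces, ordinal heights and non-wellfounded proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the two-dimensional product $\mathsf{GL}\times\mathsf{GL}$ of Gödel-Löb logic and of its standard relatives. These logics have long been known to be undecidable, with lower bounds reaching $\Pi^1_1$.

We prove that $L_1\times L_2$ is $\Pi^1_2$-complete whenever $L_1$ is one of $\mathsf{GL}$, $\mathsf{Grz}$, $\mathsf{GL.3}$, $\mathsf{Grz.3}$, and $L_2$ is one of these or of $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{K4.3}$, $\mathsf{S4.3}$. The reduction expresses that the tree generated by a queue system has no progressing trace. It follows that the ordinal $\delta^1_2$ is the exact bound on the heights needed in countermodels, and that no effective system of $\omega$-rules axiomatises any of these logics. Each of them does have a complete non-wellfounded labelled calculus.

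## 1 Introduction

*Products of modal logics* describe structures with several independent dimensions, such as time and space. A formula is evaluated at a pair of worlds, and each modality moves one coordinate [4, 5]. A central question of the subject is how the complexity of a product depends on its factors.

The case of two transitive factors proved difficult. Reynolds and Zakharyaschev [11] established undecidability for products of linear logics, including $\mathsf{GL.3}\times\mathsf{GL.3}$, and gave a sufficient condition for such products not to be recursively enumerable. Gabelaia, Kurucz, Wolter and Zakharyaschev [6] then removed linearity, covering products of $\mathsf{K4}$, $\mathsf{S4}$, *Gödel-Löb logic* $\mathsf{GL}$ and *Grzegorczyk logic* $\mathsf{Grz}$. Their lower bounds go up to $\Pi^1_1$, and they describe the complexities of their logics as ranging "from r.e. to co-r.e. and $\Pi^1_1$-complete". To our knowledge no stronger lower bound has been obtained since.

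However, the frames of $\mathsf{GL}$ and $\mathsf{Grz}$ are *Noetherian*: they have no infinite ascending chains. This condition is itself $\Pi^1_1$, so quantifying over countable models gives only a $\Pi^1_2$ upper bound. The gap comes down to how much of the Noetherian condition a propositional formula can use. In one dimension finite frames suffice. In two dimensions a formula can force infinite height [6], but a recursive bound on the heights needed would still put the logic in $\Pi^1_1$.

**Contribution.** We close this gap at the upper end. Call the following eight logics **standard**, and the last four **Noetherian**:
$$\mathsf{K4},\quad \mathsf{S4},\quad \mathsf{K4.3},\quad \mathsf{S4.3},\qquad \mathsf{GL},\quad \mathsf{Grz},\quad \mathsf{GL.3},\quad \mathsf{Grz.3}.$$

**Theorem 1 (Main theorem).** *If $L_1,L_2$ are standard and at least one is Noetherian, then $L_1\times L_2$ is $\Pi^1_2$-complete.*

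In particular none of these products lies in $\Pi^1_1$. The theorem covers 26 of the 36 unordered pairs of standard logics. The other ten products have first-order definable frame classes, and so are recursively enumerable [5].

We first reformulate $\Sigma^1_2$ statements in terms of *traces*. A queue system lists the nodes of a tree, and we ask for a run in which no branch makes progress infinitely often (Section 3). A bimodal formula then describes the run and turns a progressing trace into an infinite chain in the first factor (Section 4).

The main obstacle is that a node is visited at different times, first as a child and later as a parent. These visits must refer to the same part of the first factor, although the language has no next-time operator and the second factor may branch. We *link* the visits in three ways, according to the frames available (Section 5).

| $L_1$ | $L_2$ | A node is recognised by | Section |
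|---|---|---|---|
| $\mathsf{GL},\mathsf{Grz}$ | any standard logic | the rank of its marker | 5.1 |
| $\mathsf{GL.3},\mathsf{Grz.3}$ | $\mathsf{K4.3},\mathsf{S4.3},\mathsf{GL.3},\mathsf{Grz.3}$ | its position in a queue | 5.2 |
| $\mathsf{GL.3},\mathsf{Grz.3}$ | $\mathsf{K4},\mathsf{S4},\mathsf{GL},\mathsf{Grz}$ | the length of a block | 5.3 |

Section 6 gives the exact bound on the heights of countermodels and treats proof systems. Full proofs are in the appendices.

**Other related work.** Our use of alternating colours to obtain discrete steps is the *chessboard trick* of [16, 11, 6]. Generating infinitely many points by matching horizontal and vertical ranks is an idea of [6]. Counters represented by growing sets of points appear in [8].

Products with expanding domains behave differently, and can be decidable for Noetherian factors [7]; see [2] for recent work on their axiomatisation. For *predicate* modal logics of Noetherian frames, Rybakov proved $\Pi^1_1$-hardness in small languages (see [13]). Tanaka [17] gave an infinitary calculus for the predicate logic of frames of bounded length.

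Progressing traces come from non-wellfounded proof theory [1, 15]. Shamkanov [14] introduced non-wellfounded proofs for $\mathsf{GL}$. The calculus of Section 6 adapts to products the trace condition on labels that Das, van der Giessen and Marin [3] use for $\mathsf{GL}$.

## 2 Preliminaries on products of transitive logics

### 2.1 Language and semantics

A **frame** is a non-empty set with a transitive relation $R$. It is **Noetherian** if there is no infinite sequence $u_0Ru_1R\cdots$ with $u_i\ne u_{i+1}$ for all $i$. It is **weakly connected** if $uRu'$ and $uRu''$ imply that $u'Ru''$, $u'=u''$ or $u''Ru'$.

The frames for $\mathsf{K4}$ are all frames, and those for $\mathsf{S4}$ are the reflexive ones. The frames for $\mathsf{GL}$ and $\mathsf{Grz}$ are, respectively, the irreflexive and the reflexive Noetherian frames. The suffix $\mathsf{.3}$ adds weak connectedness.

Formulas are built from variables by $\bot,\to,\Diamond_1,\Diamond_2$, with the other connectives and $\Box_i$ defined classically. A **model** on $(W_1,R_1)\times(W_2,R_2)$ assigns a subset of $W_1\times W_2$ to each variable. The modal clauses are:

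- $(u,v)\vDash\Diamond_1A$ if $(u',v)\vDash A$ for some $u'$ with $uR_1u'$;
- $(u,v)\vDash\Diamond_2A$ if $(u,v')\vDash A$ for some $v'$ with $vR_2v'$.

Elements of $W_1$ are **columns** and elements of $W_2$ are **rows**. On a row $v$, the formula $A$ **defines** the set $\{u:(u,v)\vDash A\}$.

For classes of frames $\mathcal C_1,\mathcal C_2$, we write $\mathrm{Log}(\mathcal C_1\times\mathcal C_2)$ for the set of formulas valid on all $\mathcal F_1\times\mathcal F_2$ with $\mathcal F_i\in\mathcal C_i$. When $\mathcal C_i$ is the class of frames for $L_i$, this is the **product** $L_1\times L_2$.

### 2.2 The analytical hierarchy

All classes are lightface, and hardness refers to computable many-one reductions. We use the fact that $\Sigma^1_2\neq\Pi^1_2$, and the following two classical results [9, 12].

- **Kleene-Brouwer normal form.** Let $S\subseteq\omega$ be $\Sigma^1_2$. There is an oracle algorithm which, for every $e$ and every oracle $X\subseteq\omega$, decides a linear order $<_{e,X}$ on $\omega$, such that $e\in S$ iff $<_{e,X}$ is a well-order for some $X$.
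- **Novikov-Kondô-Addison basis theorem.** Every non-empty $\Pi^1_1$ subset of $2^\omega$ has a $\Delta^1_2$ member.

The upper bound in Theorem 1 is a Löwenheim-Skolem argument.

**Proposition 2 (Upper bound).** *Let $L_1,L_2$ be standard. Every formula satisfiable on a product of frames for $L_1$ and $L_2$ is satisfiable on a product of countable subframes of these, again frames for $L_1$ and $L_2$. Hence $L_1\times L_2$ is $\Pi^1_2$.*

### 2.3 Colours and ranks

Replacing each $\Diamond_iA$ by $A\lor\Diamond_iA$ has the effect of taking the reflexive closures of both frames. Truth is also preserved on passing to point-generated subframes.

So, **until the end of Section 5.3, frames are reflexive and rooted**, and a *model of* $A$ is one in which $A$ holds at the pair of roots. We write $u\ge u'$, or "$u$ sees $u'$", for accessibility. A Noetherian frame is now a well-founded partial order. A weakly connected frame is now **linear**: any two of its points are comparable.

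Suppose the points of a frame are coloured with two colours. Put $u\succ u'$ if $u\ge u''\ge u'$ for some $u''$ coloured differently from $u$. The **rank** of $u$ is
$$\mathrm{rk}(u)=\sup\{\mathrm{rk}(u')+1: u\succ u'\}.$$
It is $\infty$, which exceeds all ordinals, if an infinite $\succ$-sequence starts at $u$. For a set $Z$ of points, $\mathrm{rk}_Z$ is the rank for the restriction of $\succ$ to $Z$.

**Lemma 3 (Ranks).**

1. *If $u\ge u'$ then $\mathrm{rk}(u)\ge\mathrm{rk}(u')$.*
2. *If $\gamma<\mathrm{rk}(u)<\infty$ then $u\succ u'$ for some $u'$ of rank $\gamma$.*
3. *In a linear frame, $\mathrm{rk}(u)>\mathrm{rk}(u')$ implies $u\succ u'$.*

## 3 From well-orders to traces

We need a $\Sigma^1_2$-hard problem whose local constraints can be checked by a few pointers that only move forward.

**Definition 4 (Queue systems and traces).** A **queue system** $Q$ consists of a finite alphabet $\Sigma$, a set $I\subseteq\Sigma$ of **insertions**, an initial letter $\sigma_0\in I$ and a set $C\subseteq\Sigma^3$. Letters outside $I$ are **copies**. For $w\in\Sigma^\omega$ with $w_0=\sigma_0$, put
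$$\kappa(t)=|\{j\le t: w_j\notin I\}|.$$
Note that $\kappa(t)\le t$. The word $w$ is a **run** if $(w_{\kappa(t)},w_t,w_{t+1})\in C$ for all $t$.

The **tree** of a run has the natural numbers as nodes, and the parent of $t+1$ is $\kappa(t)$. We write $d(n)$ for the depth of $n$. A **trace** is an infinite branch starting at $0$. It is **progressing** if $w_n\in I$ for infinitely many of its nodes $n$.

Since $\kappa$ is non-decreasing, so is $d$. Thus a run lists its tree level by level.

**Example 5.** Suppose the insertions among $w_0,\dots,w_6$ are $w_0,w_2,w_4$. Then $\kappa(0),\dots,\kappa(5)$ are $0,1,1,2,2,3$. The first levels of the tree are $\{0\}$, $\{1\}$, $\{2,3\}$ and $\{4,5,6\}$.

**Definition 6 (Tidiness and rankings).** A queue system equipped with a map $\mathrm{lev}:\Sigma\to\{0,1\}$ is **tidy** if, in every run:

- no two consecutive letters are insertions;
- $w_n\ne w_{n+1}$ for all $n$;
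- $\mathrm{lev}(w_n)\equiv d(n)\pmod 2$ for all $n$.

A **ranking** of a run is a map $\rho$ from nodes to countable ordinals such that:

- $\rho(t+1)=\rho(\kappa(t))$ if $w_{t+1}$ is a copy;
- $\rho(t+1)<\rho(\kappa(t))$ if $w_{t+1}$ is an insertion;
- $\rho(n)<\rho(n')$ whenever $n<n'$ and $d(n)=d(n')$.

In a run of a tidy system every node has exactly one *copy child*, possibly immediately preceded by one *inserted child*. The only child of $0$ is $1$, so $\kappa(t)=0$ iff $t=0$.

**Proposition 7.** *For each $\Sigma^1_2$ set $S$ one can compute from $e$ a tidy queue system $Q_e$ such that:*

1. *if $e\in S$ then some run of $Q_e$ has a ranking;*
2. *if $e\notin S$ then every run of $Q_e$ has a progressing trace.*

The system simulates a machine that guesses $X$ and builds $<_{e,X}$ by inserting cells into its tape. A trace follows one cell through time, and progresses when it switches to a cell just inserted on its left.

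## 4 From traces to product models

Fix a tidy queue system $Q$. We define a formula $\mathsf{Core}_Q$ that is common to all three reductions. Rows of rank $t$ will deal with the edge from $\kappa(t)$ to $t+1$.

### 4.1 Counting without a next-time operator

Write $\mathsf UA$ for $\Box_1\Box_2A$. Declaring $x$ a **column variable** means adding the conjunct $\mathsf U(\Diamond_2x\to\Box_2x)$, which makes its value depend only on the column. **Row variables** are declared symmetrically. We use:

- column variables $c_1$, $a$ and $p_\sigma$ for $\sigma\in\Sigma$;
- row variables $c_2$, $g$ and $q_\tau$ for $\tau=(\tau_0,\tau_1,\tau_2)\in C$;
- unrestricted variables $s$, $r$, $\mathsf{old}$ and $\mathsf{new}$.

The variable $c_i$ colours the $i$-th frame. The diamond for the resulting relation $\succ$ is
$$\blacklozenge_iA:=\big(c_i\land\Diamond_i(\lnot c_i\land\Diamond_iA)\big)\lor\big(\lnot c_i\land\Diamond_i(c_i\land\Diamond_iA)\big),$$
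and $\blacksquare_i$ is its dual. Columns satisfying $a$ are **anchors**, and rows satisfying $g$ are **active**. Write $\mathsf GA$ for $\mathsf U(g\to A)$, and put
$$\begin{aligned}
\mathsf{Count}(x,\theta,\zeta)&:=\mathsf G\Big(x\leftrightarrow\big((\theta\land\blacksquare_1(\zeta\to\blacklozenge_2x))\lor(\lnot\theta\land\blacklozenge_2x)\big)\Big),\\
\mathsf{at}(x,\zeta)&:=\zeta\land\lnot x\land\blacksquare_1(\zeta\to x).
\end{aligned}$$
Here $x$ is a counter laid out along $\zeta$, which increases on the rows satisfying $\theta$.

**Lemma 8 (Counting).** *Consider a model of the variable declarations, $\mathsf G\Box_2g$ and $\mathsf{Count}(x,\theta,\zeta)$. Let $v$ be an active row of finite rank $t$, let $Z\subseteq W_1$, and let $\Theta\subseteq\omega$. Suppose that, on each row $v'\le v$, the formula $\zeta$ defines $Z$, while $\theta$ defines $W_1$ if $\mathrm{rk}(v')\in\Theta$ and $\varnothing$ otherwise. Put $k=|\Theta\cap\{0,\dots,t\}|$. Then, on $v$:*

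- *$x\land\zeta$ defines $\{u\in Z:\mathrm{rk}_Z(u)<k\}$;*
- *$\mathsf{at}(x,\zeta)$ defines $\{u\in Z:\mathrm{rk}_Z(u)=k\}$.*

### 4.2 Recovering a run and its traces

We abbreviate
$$\mathsf{now}:=s\land\lnot\blacklozenge_2s,\qquad \mathsf{nxt}:=\mathsf{at}(s,\top),\qquad \mathsf{par}:=\mathsf{at}(r,\top),$$
$$\mathsf{copy}:=\bigvee_{\tau_1\notin I}q_\tau,\qquad \mathsf{prog}:=\bigvee_{\tau_2\in I}q_\tau.$$
The formula $\mathsf{Core}_Q$ is the conjunction of the variable declarations and the following:

- **(K1)** $\mathsf G\Box_2g\ \land\ \mathsf G\bigvee_{\tau\in C} q_\tau\ \land\ \mathsf U\bigwedge_{\sigma\ne\sigma'}\lnot(p_\sigma\land p_{\sigma'})$
- **(K2)** $\mathsf{Count}(s,\top,\top)\land\mathsf{Count}(r,\mathsf{copy},\top)$
- **(K3)** $a\ \land\ \Diamond_2(g\land\blacksquare_2\bot\land\Diamond_1\mathsf{new})\ \land\ \Box_1(\blacksquare_1\bot\to p_{\sigma_0})$
- **(K4)** $\Box_2(g\to\Diamond_1\mathsf{nxt})\ \land\ \Box_1\big(\Diamond_2(g\land\mathsf{nxt})\to\Diamond_2(g\land\mathsf{now})\big)$
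- **(K5)** $\mathsf G\big(q_\tau\to((\mathsf{par}\to p_{\tau_0})\land(\mathsf{now}\to p_{\tau_1})\land(\mathsf{nxt}\to p_{\tau_2}))\big)$, for each $\tau\in C$
- **(K6)** $\mathsf G\big((a\land\Diamond_1\mathsf{old})\to\Diamond_1(a\land\Diamond_1\mathsf{new}\land(\mathsf{prog}\to\lnot\Diamond_1\mathsf{old}))\big)$

**Lemma 9 (Recovering a run).** *In every model of $\mathsf{Core}_Q$ the following hold.*

1. *If $\mathrm{rk}(u)<\infty$ and $v$ is active, then $(u,v)\vDash s$ iff $\mathrm{rk}(u)\le\mathrm{rk}(v)$.*
2. *There are columns and active rows of every finite rank.*
3. *There is a run $w$ of $Q$ with the following property. On each active row of finite rank $t$, the formulas $\mathsf{par},\mathsf{now},\mathsf{nxt}$ define the sets of columns of rank $\kappa(t),t,t+1$ respectively, and $q_\tau$ holds iff $\tau=(w_{\kappa(t)},w_t,w_{t+1})$.*

So on such a row $\mathsf{copy}$ says that $w_t$ is a copy, and $\mathsf{prog}$ says that $w_{t+1}$ is an insertion. The variables $\mathsf{old}$ and $\mathsf{new}$ should point at columns representing the parent and the child. We isolate the coherence this requires.

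**Definition 10 (Linked models).** In a model of $\mathsf{Core}_Q$, let $N_{t+1}$ be the set of columns at which $\mathsf{new}$ holds on some active row of rank $t$, and let $N_0=\varnothing$. The model is **linked** if, for all $t<\omega$ and all $u\in N_{\kappa(t)}$, the variable $\mathsf{old}$ holds at $u$ on some active row of rank $t$.

**Proposition 11 (Descent).** *If a model of $\mathsf{Core}_Q$ is linked and its first frame is Noetherian, then its run has no progressing trace.*

### 4.3 Models from rankings

Conversely, let $w$ be a run with a ranking $\rho$. Put $\alpha=\rho(0)$, which is the largest value of $\rho$.

A **scaffold** is a coloured Noetherian frame with a point of every finite rank, and with distinct points $a_\beta$ for $\beta\le\alpha$ and **markers** $m_n$ for $n\ge1$. We require that $a_\alpha$ is the root, that $a_\beta\ge a_\gamma$ whenever $\beta\ge\gamma$, and that
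$$a_\beta\ge m_n\iff\beta\ge\rho(n).$$
We read $\{m_0\}$ as $\varnothing$. For the second factor we use one of two Noetherian frames:

- the **line** $\Lambda=(\omega+1,\ge)$;
- the **fan** $\Phi$, with a root and points $(j,t)$ for $t\le j<\omega$, where $(j,t)\ge(j',t')$ iff $j=j'$ and $t\ge t'$.

Colour $t$ and $(j,t)$ by the parity of $t$, so that they have rank $t$. Unspecified colours, here and later, are arbitrary.

A model on the product of a scaffold with $\Lambda$ or $\Phi$ is **intended** if it satisfies the variable declarations and the following conditions.

- The variables $c_1,c_2$ give the colours, the anchors are the $a_\beta$, and the active rows are those other than the root.
- Each column satisfies at most one $p_\sigma$, and columns of finite rank $n$ satisfy $p_{w_n}$.
- On an active row of rank $t$, the variable $s$ defines the columns of rank $\le t$, and $r$ defines those of rank $<\kappa(t)$. Also $q_\tau$ holds there iff $\tau=(w_{\kappa(t)},w_t,w_{t+1})$.
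- On an active row of rank $t$, either $\mathsf{old}$ and $\mathsf{new}$ both define $\varnothing$, or they define $\{m_{\kappa(t)}\}$ and $\{m_{t+1}\}$ respectively. In the second case the row is **marked**. Some row of rank $0$ is marked.

**Lemma 12.** *Every intended model is a model of $\mathsf{Core}_Q$.*

## 5 Hardness via three kinds of link

Each subsection gives a formula that forces models to be linked, and that holds in a suitable intended model.

### 5.1 Linking via ranks

If the first frame may branch, the marker of node $n$ can have rank $n$. Let $\mathsf{Link}_1$ declare a column variable $m$ and assert
$$\mathsf G\big(\mathsf{new}\leftrightarrow (m\land\mathsf{nxt})\big)\land\mathsf G\big(\mathsf{old}\leftrightarrow (m\land\mathsf{par})\big).$$

**Proposition 13.** *Every model of $\mathsf{Core}_Q\land\mathsf{Link}_1$ is linked. If some run of $Q$ has a ranking, this formula has a model on $\mathcal F\times\Lambda$ for a countable Noetherian $\mathcal F$.*

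### 5.2 Linking via a queue

In a linear first frame the markers must be placed according to $\rho$, so their ranks no longer give their indices. If the second frame is also linear, each row of finite rank sees the whole history before it, and the markers can be kept in a queue. Put
$$\mathsf{pend}:=\blacklozenge_2\mathsf{new}\land\lnot\blacklozenge_2(\mathsf{old}\land\lnot\mathsf{prog}),\qquad \mathsf{pend}_\sigma:=\mathsf{pend}\land\bigvee_{\mathrm{lev}(\sigma')=\mathrm{lev}(\sigma)}p_{\sigma'}.$$
A marker is pending from its creation until its copy child has been created. Let $\mathsf{Link}_2$ be the conjunction of the following, for all $\tau\in C$:

- **(L1)** $\Box_2(g\to\Diamond_1\mathsf{new})\land\mathsf G(\mathsf{new}\to\lnot\blacklozenge_2\mathsf{new})$
- **(L2)** $\mathsf G\big(q_\tau\to((\mathsf{new}\to p_{\tau_2})\land(\mathsf{pend}_{\tau_2}\to\lnot\Diamond_1\mathsf{new}))\big)$
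- **(L3)** $\mathsf G\big(q_\tau\to(\mathsf{old}\leftrightarrow(\mathsf{pend}_{\tau_0}\land\Box_1(\mathsf{pend}_{\tau_0}\to p_{\tau_0})))\big)$

**Proposition 14.** *Every model of $\mathsf{Core}_Q\land\mathsf{Link}_2$ on two linear frames is linked. If some run of $Q$ has a ranking, this formula has a model on $(\gamma+1,\ge)\times\Lambda$ for a countable ordinal $\gamma$.*

### 5.3 Linking via lengths

If the second frame branches, different rows may have incompatible histories. We therefore record $n$ in the first frame, as the distance from the marker of $n$ to a *foot* below it. Each branch can then measure this distance for itself.

Put $\theta_{\mathsf{new}}=\top$ and $\theta_{\mathsf{old}}=\mathsf{copy}$. For $x\in\{\mathsf{old},\mathsf{new}\}$ take fresh variables $y_x,z_x$. Let $\mathsf{Link}_3$ declare a column variable $f$ and assert the following, for both values of $x$:

- **(M1)** $\mathsf G(z_x\to f)\land\mathsf G(\Diamond_2z_x\to\Box_2z_x)\land\mathsf{Count}(y_x,\theta_x,\Diamond_1z_x)$
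- **(M2)** $\mathsf G\big(x\to(\mathsf{at}(y_x,\Diamond_1z_x)\land\Box_1(f\to\lnot\blacklozenge_1z_x))\big)$
- **(M3)** $\Box_2\big((g\land\blacklozenge_2\top)\to\Diamond_1(\blacklozenge_2s\land\lnot\blacklozenge_2\blacklozenge_2s)\big)$
- **(M4)** $\Box_1\big(\Diamond_2(g\land\mathsf{new})\to\Diamond_2(g\land\mathsf{old}\land\lnot\mathsf{prog})\big)$
- **(M5)** $\Box_1\big(\Diamond_2(g\land\mathsf{old}\land\lnot\mathsf{copy})\to\Diamond_2(g\land\mathsf{old}\land\mathsf{prog})\big)$

The first two conjuncts perform the measurement, and the third excludes active rows of infinite rank. The last two make each marker request a row for each of its children.

**Proposition 15.** *Every model of $\mathsf{Core}_Q\land\mathsf{Link}_3$ whose first frame is linear and Noetherian is linked. If some run of $Q$ has a ranking, this formula has a model on $(\gamma+1,\ge)\times\Phi$ for a countable ordinal $\gamma$.*

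### 5.4 The lower bound

We now return to arbitrary transitive frames. A class of frames **realises** a partial order if that order is isomorphic to the reflexive closure of a member of the class.

**Theorem 16 (Hardness).** *Let $\mathcal C_1$ be a class of Noetherian frames and $\mathcal C_2$ a class of frames. Then $\mathrm{Log}(\mathcal C_1\times\mathcal C_2)$ is $\Pi^1_2$-hard in each of the following cases.*

1. *$\mathcal C_1$ realises all countable rooted Noetherian partial orders, and $\mathcal C_2$ realises $\Lambda$.*
2. *$\mathcal C_1$ consists of weakly connected frames and realises $(\gamma+1,\ge)$ for all countable $\gamma$, while $\mathcal C_2$ consists of weakly connected frames and realises $\Lambda$.*
3. *$\mathcal C_1$ is as in case 2, and $\mathcal C_2$ realises $\Phi$.*

Theorem 1 now follows. By symmetry we may assume that $L_1$ is Noetherian. The three rows of the table in Section 1 fall under the three cases, using the strict versions of the orders for $\mathsf{GL}$ and $\mathsf{GL.3}$. Proposition 2 gives the upper bound.

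## 6 Ordinal heights and completeness via non-wellfounded proofs

In this section $L_1,L_2$ are as in Theorem 1.

### 6.1 The height of countermodels

The **height** of a Noetherian frame $(W,R)$ is the least ordinal $\eta$ admitting a map $h:W\to\eta$ with $h(u)>h(u')$ whenever $uRu'$ and $u\ne u'$. Say that $\gamma$ **suffices** for $L_1\times L_2$ if every formula outside this logic is refuted on a product of frames $\mathcal F_i$ for $L_i$ in which $\mathcal F_i$ has height $<\gamma$ whenever $L_i$ is Noetherian.

Recall that $\delta^1_2$ is the least ordinal that is not the order type of a $\Delta^1_2$ well-order on a subset of $\omega$.

**Theorem 17 (Exact height).** *The least ordinal that suffices for $L_1\times L_2$ is $\delta^1_2$.*

For example, some formula is satisfiable on a product of two $\mathsf{GL}$-frames, but on no such product in which both heights are recursive ordinals.

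### 6.2 Well-founded and non-wellfounded calculi

Call a calculus **arithmetical** if its judgements and rule instances are coded by numbers, and the relations "$J$ is the conclusion of instance $i$" and "$J$ is a premiss of instance $i$" are arithmetical. Instances may have infinitely many premisses, so effective $\omega$-rules are allowed.

The judgements with well-founded derivations are those belonging to every set closed under the rules. They therefore form a $\Pi^1_1$ set, and Theorem 1 gives:

**Corollary 18.** *No arithmetical calculus with well-founded derivations is sound and complete for $L_1\times L_2$.*

Finitary rules do suffice once infinite branches are allowed. We use labelled rules in the style of [10], with the trace condition of [3] adapted to two dimensions and to reflexive frames.

Take two infinite sorts of labels. An **item** is a labelled formula $(x,y):A$, an atom $zR_iz'$ between labels of sort $i$, or an equation $z\doteq z'$ between labels of the same sort. A **sequent** $\Gamma\Rightarrow\Delta$ is a pair of finite sets of items. It is **initial** if $\Gamma\cap\Delta\ne\varnothing$ or some $(x,y):\bot$ lies in $\Gamma$.

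The calculus $\ell(L_1\times L_2)$ has the following rules. Each premiss retains the whole conclusion, so we only say what is added.

- For $(x,y):A\to B$ on the left, one premiss adds $(x,y):A$ on the right and another adds $(x,y):B$ on the left.
- For $(x,y):A\to B$ on the right, add $(x,y):A$ on the left and $(x,y):B$ on the right.
- For $(x,y):\Diamond_1A$ on the left, add $xR_1x'$ and $(x',y):A$ on the left, with $x'$ fresh.
- For $(x,y):\Diamond_1A$ on the right and $xR_1x'$ on the left, add $(x',y):A$ on the right.
- The rules for $\Diamond_2$ are symmetric.
- For labels $z,z'$ of one sort, one premiss adds $z\doteq z'$ on the left and another adds it on the right.
- For an instance $P_1\land\dots\land P_k\to P'_1\lor\dots\lor P'_l$ of a *frame clause* with all $P_j$ on the left, there are $l$ premisses, each adding one $P'_j$ on the left.

The frame clauses say that $\doteq$ is an equivalence relation respected by $R_1$, $R_2$ and the labelled variables $(x,y):p$. They also include the conditions on $R_i$ that $L_i$ requires among transitivity, reflexivity, irreflexivity and weak connectedness.

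A **progressing trace** along an infinite branch $(\Gamma_k\Rightarrow\Delta_k)_{k<\omega}$ is a sequence $(z_k)_{k<\omega}$ of labels of some sort $i$ with $L_i$ Noetherian, subject to two conditions. It is not eventually constant. Whenever $z_{k+1}$ differs from $z_k$, the atom $z_kR_iz_{k+1}$ lies in $\Gamma_k$ and the equation $z_k\doteq z_{k+1}$ lies in $\Delta_k$. An **$\infty$-proof** is a possibly infinite derivation with a progressing trace along every infinite branch.

**Theorem 19 (Soundness and completeness).** *$A\in L_1\times L_2$ iff the sequent $\ \Rightarrow(x,y):A$ has an $\infty$-proof in $\ell(L_1\times L_2)$.*

## 7 Conclusions

A product of two standard transitive logics is recursively enumerable if neither factor is Noetherian, and $\Pi^1_2$-complete otherwise. In the second case its countermodels need heights cofinal in $\delta^1_2$, although each factor has the finite model property.

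Our three reductions use different formulas, so they do not decide whether *every* Kripke complete logic between $\mathsf{GL}\times\mathsf{K4}$ and $\mathsf{GL.3}\times\mathsf{GL.3}$ is $\Pi^1_2$-hard. They also do not cover products of $\mathsf{GL}$ with the logic of $(\omega,<)$, whose frames realise neither the line nor the fan.

## A Appendix for Section 2

**Proof of Proposition 2.** Regard a model as a two-sorted structure, with relations $R_1,R_2$ and a binary predicate for each variable. Truth of a given modal formula is first-order in this structure. Take a countable elementary substructure containing a pair at which the formula holds. It satisfies the same first-order frame conditions, and subframes of Noetherian frames are Noetherian.

Code countable models by sets $X\subseteq\omega$. Being Noetherian is $\Pi^1_1$ in $X$, and the other frame conditions are arithmetical. Satisfaction of $A$ is $\Delta^1_1$, uniformly in $X$ and $A$. Hence "$X$ codes a model on frames for $L_1,L_2$ in which $A$ holds somewhere" is $\Pi^1_1$. So satisfiability is $\Sigma^1_2$ and validity is $\Pi^1_2$. ∎

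**Proof of Lemma 3.** Clearly $u\succ u'\ge u''$ implies $u\succ u''$. In particular $\succ$ is transitive, and item 2 follows by induction on $\mathrm{rk}(u)$.

Also $u\ge u'\succ u''$ implies $u\succ u''$. If $u$ and $u'$ have the same colour we keep the witness, and otherwise $u'$ is a witness. This gives item 1.

For item 3, linearity and item 1 give $u\ge u'$. Suppose $u\not\succ u'$. Then every point between $u'$ and $u$, inclusive, has the colour of $u$. By linearity, every point of the other colour seen by $u$ is seen by $u'$. So $u\succ u''$ implies $u'\succ u''$, and $\mathrm{rk}(u)\le\mathrm{rk}(u')$, a contradiction. ∎

## B Appendix for Section 3

**Proof of Proposition 7.** Fix orders $<_{e,X}$ for $S$ as in Section 2.2.

*The machine.* We use nondeterministic one-tape Turing machines whose tape is finite and initially consists of one cell. An instruction reads the scanned symbol, changes state, and performs one action. It rewrites the symbol, moves the head by one cell, or inserts a blank cell immediately to the left of the scanned cell. The cells that appear in an infinite computation are linearly ordered from left to right.

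The machine $M_e$ begins with a deterministic step that writes an end symbol on the initial cell. It then inserts a cell and labels it $\#$. The cells between $\#$ and the end cell form the workspace, which is extended when necessary by inserting at the end cell.

The machine now runs through stages $n=0,1,\dots$. At the start of stage $n$ there are $n$ cells to the left of $\#$. They represent $0,\dots,n-1$, arranged according to $<_{e,X}$. The machine computes
$$k=|\{j<n:n<_{e,X}j\}|,$$
guessing each bit of $X$ when first needed and storing it in the workspace. It then walks $k$ cells to the left of $\#$ and inserts a cell, which represents $n$. It never tries to leave the tape.

Every stage terminates, since the algorithm halts for every oracle. Each $X$ gives an infinite computation, and the guesses in each infinite computation agree with some $X$. The cells of that computation are ordered as $(\omega,<_{e,X})$, followed by $\#$, a workspace of type at most $\omega$, and the end cell. So $e\in S$ iff $M_e$ has an infinite computation whose cells are well-ordered.

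*The queue system.* A run will list the successive configurations, each from left to right. A letter describes one cell in one configuration, and records:

- the symbol in the cell, and the instruction executed in this configuration;
- three bits saying whether the head is on this cell, on its left neighbour, or on its right neighbour;
- whether the cell is last, and whether it has just been created;
- the parity of the position in the run, and the parity of the configuration number.

The insertions are the letters of cells just created, and $\mathrm{lev}$ is the configuration parity. The letter $\sigma_0$ describes the initial cell, counted as just created. Put $(\tau_0,\tau_1,\tau_2)\in C$ iff all of the following hold.

1. The letter $\tau_2$ is an insertion iff $\tau_1$ is a copy and $\tau_0$ carries the head and an inserting instruction.
2. If $\tau_2$ is an insertion, it is blank, is not last and does not carry the head. Otherwise its symbol, head bit and last bit are those that the cell of $\tau_0$ has after the instruction of $\tau_0$. These values are determined by $\tau_0$.
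3. The instruction of $\tau_2$ starts in the state in which that of $\tau_0$ ends. It equals the instruction of $\tau_1$ unless $\tau_1$ is last. If $\tau_2$ carries the head, this instruction reads the symbol of $\tau_2$.
4. If $\tau_1$ is not last, its right-neighbour bit is the head bit of $\tau_2$, and the left-neighbour bit of $\tau_2$ is the head bit of $\tau_1$. If $\tau_1$ is last, both neighbour bits are $0$.
5. The position parity of $\tau_2$ differs from that of $\tau_1$, and its configuration parity differs from that of $\tau_0$.

By induction on $k$, the nodes of depth $k$ in a run describe the $k$-th configuration of a computation of $M_e$, together with an applicable instruction. The copy child of a node describes the same cell one step later. An inserted child describes the cell just inserted on its left. Conversely, the listing of any infinite computation satisfies these conditions and so is a run.

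Condition 1 excludes consecutive insertions, and condition 5 gives the other two requirements for tidiness.

*Correctness.* If $e\in S$, take a computation whose cells are well-ordered. Let $\rho(n)$ be the ordinal position of the cell described by node $n$. This is a ranking.

Now let $e\notin S$ and take any run. Let $J$ be the set of cells at which an infinite leftward sequence of cells starts. It is non-empty, is closed to the right, and has no leftmost element. Let $z_0\in J$ be the end cell, and let $z_{i+1}$ be the earliest created cell of $J$ to the left of $z_i$.

We show by induction that $z_i$ is the leftmost existing cell of $J$ when it is created. This is clear for $z_0$. If it holds for $z_i$, then $z_{i+1}$ is created later than $z_i$, and until then $z_i$ remains the leftmost existing cell of $J$. So it holds for $z_{i+1}$.

When $z_{i+1}$ is created, its right neighbour lies in $J$ and is not to the right of $z_i$. That neighbour is therefore $z_i$. So the first node describing $z_{i+1}$ is the inserted child of a node describing $z_i$. Following the copies of each $z_i$ up to this insertion gives a progressing trace. ∎

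## C Appendix for Section 4

**Proof of Lemma 8.** We use the following consequence of the definition of rank, for finite $n$:

> $(*)$ If, within $Z$, a formula $A$ holds on a row exactly where $\mathrm{rk}_Z<n$, then, within $Z$, the formula $\blacksquare_1(\zeta\to A)$ holds on that row exactly where $\mathrm{rk}_Z\le n$.

We argue by induction on $t$. The rows $v'\prec v$ are active and have ranks $<t$. If $t>0$, one of them has rank $t-1$. By the induction hypothesis, within $Z$ the formula $\blacklozenge_2x$ holds on $v$ exactly where $\mathrm{rk}_Z<k'$, for $k'=|\{j\in\Theta:j<t\}|$.

If $t\notin\Theta$ then $k=k'$, and $x$ is equivalent to $\blacklozenge_2x$ on $v$. If $t\in\Theta$ then $k=k'+1$, and we apply $(*)$ to $\blacklozenge_2x$. This proves the first claim. The second follows by applying $(*)$ to $x$. ∎

**Proof of Lemma 9.** (1) For an ordinal $\gamma$, some $v'\prec v$ has rank $\ge\gamma$ iff $\gamma<\mathrm{rk}(v)$. This also holds if $\mathrm{rk}(v)=\infty$.

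By (K2), $(u,v)\vDash s$ iff for each $u'\prec u$ there is $v'\prec v$ with $(u',v')\vDash s$. All such $v'$ are active by (K1). By induction on $\mathrm{rk}(u)$, this says that $\mathrm{rk}(u')<\mathrm{rk}(v)$ for all $u'\prec u$, that is, $\mathrm{rk}(u)\le\mathrm{rk}(v)$.

It follows that, for such $u$ and $v$, we have $(u,v)\vDash\mathsf{now}$ iff $\mathrm{rk}(u)=\mathrm{rk}(v)$.

(2) By Lemma 8, on an active row of finite rank $t$, the formulas $\mathsf{now}$ and $\mathsf{nxt}$ define the columns of rank $t$ and $t+1$. By (K3) there is an active row of rank $0$.

Given an active row of rank $t$, the first conjunct of (K4) gives a column $u$ of rank $t+1$. The second gives an active row on which $\mathsf{now}$ holds at $u$, and this row has rank $t+1$ by the proof of (1). A column of rank $0$ exists by Lemma 3.

(3) Take an active row of rank $t$, and a $q_\tau$ true on it. By (K5) all columns of rank $t$ satisfy $p_{\tau_1}$. Such columns exist, and the $p_\sigma$ are mutually exclusive. So $\tau_1$ depends only on $t$, and we call it $w_t$. Likewise $\tau_2=w_{t+1}$. By (K3) we have $w_0=\sigma_0$.

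Thus $\mathsf{copy}$ holds on an active row of rank $t$ iff $w_t\notin I$. By Lemma 8, $\mathsf{par}$ defines the columns of rank $\kappa(t)$ there. Then (K5) gives $\tau_0=w_{\kappa(t)}$. Since $\tau\in C$, the word $w$ is a run. ∎

**Proof of Proposition 11.** Suppose $0,n_1,n_2,\dots$ is a progressing trace, so that $n_1=1$. We construct anchors $u_1\ge u_2\ge\cdots$ such that $u_i$ sees a point of $N_{n_i}$. By (K3) the root serves as $u_1$.

Suppose $u_i\ge u\in N_{n_i}$. Write $n_{i+1}=t+1$, so that $\kappa(t)=n_i$. As the model is linked, $\mathsf{old}$ holds at $u$ on an active row $v$ of rank $t$. Apply (K6) at $(u_i,v)$. This gives an anchor $u_{i+1}\le u_i$ that sees a column satisfying $\mathsf{new}$ on $v$, and that column belongs to $N_{t+1}$.

If $w_{t+1}\in I$ then $\mathsf{prog}$ holds on $v$. In that case $u_{i+1}$ does not see $u$, so $u_{i+1}\ne u_i$. This happens infinitely often. Deleting repetitions gives an infinite chain, contradicting the assumption that the first frame is Noetherian. ∎

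**Proof of Lemma 12.** Active rows see only active rows, so (K1) holds. The valuations of $s$ and $r$ satisfy (K2) by $(*)$, since $\kappa$ increases at $t$ exactly when $w_t$ is a copy. Hence $\mathsf{par},\mathsf{now},\mathsf{nxt}$ define the columns of rank $\kappa(t),t,t+1$ on active rows of rank $t$, which gives (K5).

All active rows have finite rank, and there are columns and active rows of each finite rank. This gives (K4). For (K3), the root is an anchor, some row of rank $0$ is marked, and $w_0=\sigma_0$.

For (K6), suppose $a_\beta$ sees $\mathsf{old}$ on an active row of rank $t$. Then the row is marked and $\beta\ge\rho(\kappa(t))\ge\rho(t+1)$. So $a_\beta$ sees $a_{\rho(t+1)}$, which sees $m_{t+1}$. If $\mathsf{prog}$ holds then $\rho(t+1)<\rho(\kappa(t))$, so $a_{\rho(t+1)}$ does not see $m_{\kappa(t)}$. ∎

## D Appendix for Section 5

**Proof of Proposition 13.** By Lemma 9, for $n\ge1$ the set $N_n$ consists of the columns of rank $n$ that satisfy $m$. If $\kappa(t)=n$, then $\mathsf{old}$ defines this set on every active row of rank $t$, and such a row exists. So the model is linked.

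Given a run with a ranking $\rho$, take points $b_n$ for $n<\omega$, $m_n$ for $n\ge1$, and $a_\beta$ for $\beta\le\alpha$. Order them by the reflexive closure of the following relations:

- $b_n\ge b_j$ and $m_n\ge b_j$, for $j\le n$;
- $a_\beta\ge b_n$, for all $\beta$ and $n$;
- $a_\beta\ge a_\gamma$ for $\gamma\le\beta$, and $a_\beta\ge m_n$ for $\rho(n)\le\beta$.

This is a countable well-founded partial order with root $a_\alpha$. Colour $b_n$ and $m_n$ by the parity of $n$. Both then have rank $n$, so we have a scaffold.

Take an intended model on its product with $\Lambda$ in which all active rows are marked, and let $m$ hold exactly at the markers. It satisfies $\mathsf{Link}_1$, and it satisfies $\mathsf{Core}_Q$ by Lemma 12. ∎

The next two proofs use the **ordinal scaffold** of a ranking $\rho$. For $n\ge1$, let the **block** $B_n$ be a chain of $n+1$ points with alternating colours, with least point $f_n$ and greatest point $m_n$. Arrange the points in increasing order as follows.

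- First comes a chain $b_0<b_1<\cdots$ with alternating colours.
- Then, for each $\beta\le\alpha$ in turn, come the blocks $B_n$ with $\rho(n)=\beta$, in increasing order of $n$, followed by $a_\beta$.

The result is a countable successor ordinal and a scaffold. The point $b_n$ has rank $n$, and all other points have infinite rank. If $1\le n<n'$ and $d(n)=d(n')$, then $m_n<m_{n'}$ by the last condition on rankings.

**Proof of Proposition 14.** Take a model on two linear frames. By Lemma 3, if $v$ has finite rank $t$, then the rows $v'\prec v$ are exactly those of rank $<t$. With Lemma 9 and (K1), it follows that all rows of finite rank are active. So $\blacklozenge_2\mathsf{new}$ defines $N_1\cup\dots\cup N_t$ on every row of rank $t$.

By (L1), the sets $N_n$ for $n\ge1$ are non-empty and pairwise disjoint. By (L2), the columns in $N_n$ satisfy $p_{w_n}$. We prove by induction on $t$ that:

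- **(i)** $\mathsf{old}$ defines $N_{\kappa(t)}$ on every row of rank $t$;
- **(ii)** if $n\le t$ and $d(n)=d(t+1)$, then no point of $N_n$ sees a point of $N_{t+1}$.

Consider any row of rank $t$, and put $\tau=(w_{\kappa(t)},w_t,w_{t+1})$. As $j$ ranges over the numbers $j<t$ with $w_{j+1}\notin I$, the value $\kappa(j)$ ranges over the numbers below $\kappa(t)$. By (i) for smaller ranks, $\blacklozenge_2(\mathsf{old}\land\lnot\mathsf{prog})$ therefore defines $\bigcup_{n<\kappa(t)}N_n$. So $\mathsf{pend}$ defines
$$N_{\kappa(t)}\cup\dots\cup N_t.$$
The function $d$ is non-decreasing and $d(t+1)=d(\kappa(t))+1$. Let $l\le t$ be the last node of depth $d(\kappa(t))$. By tidiness,
$$\mathsf{pend}_{\tau_0}\text{ defines }N_{\kappa(t)}\cup\dots\cup N_l,\qquad \mathsf{pend}_{\tau_2}\text{ defines }N_{l+1}\cup\dots\cup N_t.$$
The nodes $l+1,\dots,t$ are exactly the nodes $n\le t$ of depth $d(t+1)$. So (L2), applied on every row of rank $t$, gives (ii).

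For (i), if $t=0$ then $\mathsf{pend}$ defines $\varnothing$, and so does $\mathsf{old}$. Let $t>0$. By (ii) for smaller ranks and linearity, the non-empty sets $N_{\kappa(t)},\dots,N_l$ lie strictly one above another, in this order.

A point of $N_{\kappa(t)}$ thus sees no point of the later sets, and satisfies $\Box_1(\mathsf{pend}_{\tau_0}\to p_{\tau_0})$. A point of a later set sees a point of $N_{\kappa(t)+1}$, possibly itself. There $p_{\tau_0}$ fails, because $w_{\kappa(t)+1}\ne w_{\kappa(t)}$. Now (L3) gives (i). In particular the model is linked.

For the second claim, take an intended model on the product of the ordinal scaffold with $\Lambda$. Mark all active rows, and let $m_n$ satisfy $p_{w_n}$. This is allowed because markers have infinite rank.

Now $N_n=\{m_n\}$, and (L1) is immediate. Statement (i) holds by definition, so the descriptions of $\mathsf{pend}_{\tau_0}$ and $\mathsf{pend}_{\tau_2}$ above apply. Markers of nodes of equal depth are in increasing order. Hence no marker satisfying $\mathsf{pend}_{\tau_2}$ sees $m_{t+1}$, which gives (L2). The argument of the preceding paragraph shows that the right-hand side of the equivalence in (L3) defines $\{m_{\kappa(t)}\}$, which gives (L3). ∎

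**Proof of Proposition 15.** Take a model whose first frame is linear and Noetherian, and thus a well-order. Every column has ordinal rank.

*Step 1: all active rows have finite rank.* By (K4), on each active row $s$ fails at some column. By Lemma 9(1) the row has ordinal rank. If some active row had infinite rank then, by Lemma 3 and (K1), some active row would have rank $\omega$. On that row, Lemmas 3 and 9(1) show that both $\blacklozenge_2s$ and $\blacklozenge_2\blacklozenge_2s$ define the set of columns of finite rank. This contradicts (M3).

*Step 2: measurements depend only on the column.* Call the columns satisfying $f$ **feet**. For $o\le u$, let $D(u,o)$ be the rank of $u$ in $\{u':u'\ge o\}$. If $u$ sees a foot, put
$$\iota(u)=\min\{D(u,o):o\le u\text{ is a foot}\}.$$
Let $x\in\{\mathsf{old},\mathsf{new}\}$ hold at $u$ on an active row $v$ of rank $t$. Put $k=t+1$ if $x=\mathsf{new}$, and $k=\kappa(t)$ if $x=\mathsf{old}$. We claim that $\iota(u)=k$.

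By (M2), $u$ sees a column satisfying $z_x$ on $v$. Let $o$ be the least such column. By (M1), $o$ is a foot and $\Diamond_1z_x$ defines $\{u':u'\ge o\}$ on all rows $v'\le v$. Lemma 8 and (M2) give $D(u,o)=k$. It remains to show that $D(u,o')\ge k$ for every foot $o'\le u$.

This is clear if $o'\le o$. Otherwise $o<o'\le u$, and (M2) gives $o'\not\succ o$. So the interval $[o,o']$ has a single colour. Take a chain
$$u=u_0\succ u_1\succ\dots\succ u_k\ge o.$$
No $u_i$ with $i<k$ lies in $[o,o']$, since there is a change of colour between $u_i$ and $o$. If $u_k\ge o'$, the chain shows that $D(u,o')\ge k$.

If $u_k<o'$, then $k>0$. A witness for $u_{k-1}\succ u_k$ is either $\ge o'$ or has the colour of $o'$. In both cases $u_{k-1}\succ o'$, so we may replace $u_k$ by $o'$. This proves the claim.

*Step 3: the model is linked.* Let $u\in N_n$ with $n=\kappa(t)$. By Step 2, $\iota(u)=n$. By (M4), $\mathsf{old}\land\lnot\mathsf{prog}$ holds at $u$ on an active row, whose rank $t'$ is finite by Step 1. By Step 2, $\kappa(t')=n$, so $t'+1$ is the copy child of $n$. If $t+1$ is the copy child, then $t'=t$ and we are done.

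Otherwise $t+1$ is the inserted child of $n$, so $t'=t+1$ and $w_{t'}\in I$. The row just found therefore satisfies $\lnot\mathsf{copy}$. By (M5), $\mathsf{old}\land\mathsf{prog}$ holds at $u$ on an active row of some finite rank $t''$. Again $\kappa(t'')=n$, and now $w_{t''+1}\in I$. So $t''+1$ is the inserted child of $n$, and $t''=t$.

*The intended model.* Take an intended model on the product of the ordinal scaffold with $\Phi$, in which exactly the rows $(j,j)$ are marked. Let $f$ hold exactly at the points $f_n$. On each row $(j,t)$, let $z_{\mathsf{new}}$ define $\{f_{j+1}\}$ and let $z_{\mathsf{old}}$ define $\{f_{\kappa(j)}\}$, reading $\{f_0\}$ as $\varnothing$. Define $y_x$ on these rows by recursion on $t$, using the equivalence in $\mathsf{Count}$. Then (M1) holds. We check the other conjuncts.

- For (M2), the marker $m_n$ has rank $n$ in $\{u:u\ge f_n\}$, so Lemma 8 gives the first conjunct. Every foot seen by $m_n$ is $\le f_n$, which gives the second.
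- For (M3), on a row of rank $t>0$ the column $b_{t-1}$ is a witness.
- For (M4), $\mathsf{new}$ holds on active rows only at markers $m_n$. If $t+1$ is the copy child of $n$, the row $(t,t)$ is a witness.
- For (M5), the antecedent holds only at markers $m_{\kappa(j)}$ with $j\ge1$ and $w_j\in I$. Then $\kappa(j-1)=\kappa(j)$, and the row $(j-1,j-1)$ is a witness. ∎

**Proof of Theorem 16.** Let $S$ be $\Sigma^1_2$, and take $Q_e$ from Proposition 7. In case $i$, let $A_e$ be $\mathsf{Core}_{Q_e}\land\mathsf{Link}_i$, with every diamond replaced by its reflexive version as in Section 2.3. The formula $A_e$ is computable from $e$.

If $e\in S$, some run of $Q_e$ has a ranking. By Proposition 13, 14 or 15, according to the case, $A_e$ is satisfiable on a product of frames from $\mathcal C_1$ and $\mathcal C_2$.

Conversely, suppose $A_e$ is satisfiable on such a product. Pass to the reflexive closures of the point-generated subframes. The first frame remains Noetherian, and weakly connected frames become linear. By the same proposition the resulting model is linked. By Proposition 11 its run has no progressing trace, so $e\in S$ by Proposition 7.

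Thus $e\notin S$ iff $\lnot A_e\in\mathrm{Log}(\mathcal C_1\times\mathcal C_2)$. ∎

## E Appendix for Section 6

**Proof of Theorem 17.** Let $A\notin L_1\times L_2$. By the proof of Proposition 2, the codes of countable countermodels of $A$ form a non-empty $\Pi^1_1$ set. By the basis theorem one of them is $\Delta^1_2$.

For a Noetherian factor of this model, consider the tree of finite $R$-paths without repetitions. Its Kleene-Brouwer order is a $\Delta^1_2$ well-order, whose order type bounds the height of the factor. So that height is less than $\delta^1_2$, and $\delta^1_2$ suffices.

Suppose some $\gamma<\delta^1_2$ suffices, and let $Y$ be a $\Delta^1_2$ well-order of type $\gamma$. Heights do not increase on passing to subframes. So, by Proposition 2, a formula lies outside $L_1\times L_2$ iff there exist:

- a countable countermodel satisfying the first-order frame conditions of $L_1$ and $L_2$; and
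- for each Noetherian $L_i$, a map from $W_i$ into a proper initial segment of $Y$ that strictly decreases along $R_i$ between distinct points.

This condition is $\Sigma^1_1$ in $Y$. Since $Y$ is $\Delta^1_2$, so is the condition. Then $L_1\times L_2$ is $\Delta^1_2$, contradicting Theorem 1. ∎

**Proof of Theorem 19.** Both directions follow the usual pattern for infinite descent [1].

For soundness, suppose $A$ has both an $\infty$-proof and a countermodel on frames for $L_1,L_2$. An assignment of points to labels *refutes* a sequent if it makes all items on the left true and all items on the right false. Some assignment refutes the root sequent, and none refutes an initial sequent. An assignment refuting the conclusion of a rule extends to one refuting a premiss.

We thus obtain an infinite branch whose sequents are all refuted by one assignment. A progressing trace along it gives an infinite $R_i$-path with distinct consecutive points, where $L_i$ is Noetherian. This is impossible.

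For completeness, let $A\in L_1\times L_2$. Build a derivation upwards from $\ \Rightarrow(x,y):A$, stopping only at initial sequents and at rules without premisses. Apply rules fairly: on each infinite branch, every instance that becomes available on the labels of that branch is eventually applied. This is possible because there are countably many instances and items persist. Some rule, for instance the case distinction on an equation, is always available.

Suppose an infinite branch has no progressing trace. Let $\Gamma$ and $\Delta$ be the unions of its left and right sides, which are disjoint. Take as points the labels on the branch, modulo the equations in $\Gamma$. Interpret $R_1,R_2$ and the variables by membership in $\Gamma$. By fairness for the frame clauses, this is well defined and satisfies the first-order frame conditions of $L_1$ and $L_2$.

By induction on formulas, using fairness for the logical rules, labelled formulas in $\Gamma$ are true and those in $\Delta$ are false. So the model refutes $A$.

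Finally, let $L_i$ be Noetherian and suppose $[z_0]R_i[z_1]R_i\cdots$ is an infinite path with distinct consecutive points. Each atom $z_kR_iz_{k+1}$ lies in $\Gamma$. No equation $z_k\doteq z_{k+1}$ lies in $\Gamma$, so by fairness each lies in $\Delta$. Stay at $z_k$ until both items have appeared on the branch, and then move to $z_{k+1}$. This gives a progressing trace, contrary to the choice of branch.

So the countermodel is based on frames for $L_1$ and $L_2$, contradicting $A\in L_1\times L_2$. Hence the derivation is an $\infty$-proof. ∎
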